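\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\title{Instability of epidemic waves and failure of convergence for a diffusive Kermack--McKendrick system in heterogeneous environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Kermack--McKendrick reaction-diffusion system with incidence $\beta S^qI$ $(q\ge1)$ in a cylindrical habitat. The transmission and removal rates may vary across the cylinder. When susceptible individuals do not move, the system reduces to a Fisher--KPP equation, whose long-time behavior is governed by the travelling wave of minimal speed. We prove that this picture can fail when they move fast. We first locate unstable eigenvalues of the minimal waves by means of the zeros of an explicit analytic function. We then show that all minimal waves undergo an oscillatory instability in two situations: for mass action in suitable heterogeneous environments, and for every integer $q\ge6$ in a homogeneous environment with a large reproduction number. In both situations, the solution with generic localized initial data converges to no travelling wave.
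\end{abstract}

\section{Introduction}

The course of an epidemic depends on how the disease is transmitted, on how the hosts move, and on the habitat. In the model of Kermack and McKendrick \cite{KM}, new infections appear at the mass action rate $\beta SI$. Power laws $\beta S^qI^p$ are a common alternative \cite{LHL}; for instance, $p=1$ and $q>1$ arise when the hosts differ in susceptibility \cite{Nov}. Peng and Wu \cite{PW} studied the corresponding reaction-diffusion system in a bounded heterogeneous habitat. They obtained $L^\infty$-bounds for all $p,q>0$. When infected individuals are removed at a positive rate, they proved that $I$ tends to zero and $S$ tends to a constant, as in the ordinary differential equation (ODE) model.

In a large habitat, this result describes what is left once the epidemic is over. The epidemic itself is a moving front, and to describe it one has to work in an unbounded domain. We therefore consider
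\begin{equation}\label{model}
\left\{\begin{array}{ll}
\partial_tS-d_S\Delta S=-\beta(y)S^qI,&(x,y)\in\Omega,\ t>0,\smallskip\\
\partial_tI-d_I\Delta I=\beta(y)S^qI-\mu(y)I,&(x,y)\in\Omega,\ t>0,\smallskip\\
\partial_\nu S=\partial_\nu I=0,&(x,y)\in\partial\Omega,\ t>0,\smallskip\\
S(\cdot,0)=S_0,\quad I(\cdot,0)=I_0,&(x,y)\in\Omega,
\end{array}\right.
\end{equation}
where $\Omega=(0,\infty)\times\omega\subset\R^n$. Here $S$ and $I$ are the densities of susceptible and infected individuals, $d_S,d_I>0$ are their motilities, $\beta$ is the transmission rate and $\mu$ is the removal rate. The outbreak is localized, so that $(S_0,I_0)$ is close to $(1,0)$ for large $x$. The basic question is whether the solution approaches a travelling wave.

For the Fisher--KPP equation the answer is yes, and the wave is the slowest one \cite{KPP,Bramson}; see \cite{MR} for cylinders and \cite{HNRR} for periodic media. If $d_S=0$, then $\int_0^tI\,dt'$ solves an equation of this type. Ducrot and Giletti \cite{DG} used this reduction to prove convergence to the minimal wave for the mass action model in a periodic environment.

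If $d_S>0$, the reduction and the comparison principle are lost. Travelling waves were constructed by Hosono and Ilyas \cite{HI} and Huang \cite{Huang} for constant coefficients. With $q=1$, \eqref{model} is also the KPP thermo-diffusive system with heat loss. Waves for such systems in cylinders were constructed by Berestycki \emph{et al.} \cite{BHKR}, Hamel and Ryzhik \cite{HR} and, in the present setting, Giletti \cite{Gil}. As in the scalar case, the minimal speed is given by the linearization at $(1,0)$ and does not depend on $d_S$. When $\mu=0$, Chen and Qi \cite{CQ} showed that even the logarithmic delay of the front is the scalar one; see also \cite{LRR}. Much less is known about the shape of the front. Guo and Shimojo \cite{GS1,GS2} proved stability theorems for equal diffusivities and left the unequal case open. The selection theory of Avery and Scheel \cite{AS,Avery} takes spectral stability of the wave as a hypothesis.

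In this paper we show that the answer to the above question is in general \emph{no}, even for mass action. For an open set of coefficients and all large $d_S$, every wave of minimal speed has non-real unstable eigenvalues, and a generic localized outbreak converges to no travelling wave. For $q=6,7,\dots$ this happens already on the half-line with constant coefficients.

To our knowledge, this is the first instability theorem for the waves of \eqref{model}. The related oscillations that we know of have other sources. Pulsating flames and autocatalytic fronts \cite{MS,BCM} require a reaction rate which is strongly superlinear in $I$. The irregular predator invasions of \cite{SLF} come from oscillatory kinetics. The Hopf bifurcations recently found in bounded heterogeneous habitats \cite{LSZZ,LX} concern models in which the susceptible or prey population is replenished. In \eqref{model} the incidence is linear in $I$, the ODE model has a single outbreak, and nothing is replenished.

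Our proof combines the logarithmic change of unknown used for KPP fronts \cite{ES} with a singular limit of the eigenvalue problem, in the spirit of \cite{NF}. As $d_S\to\infty$, the infection concentrates in a thin layer governed by the Blasius equation. The layer acts on the region ahead of it as a constraint, and this constraint gives an explicit characteristic function. To pass from the spectrum to generic solutions, we adapt a classical argument based on invariant cones and backward uniqueness \cite{Henry}.

Section 2 contains the statements, and Sections 3--5 contain the proofs. Section 6 discusses the mechanism and the questions that remain open. Two auxiliary results are placed in the appendix.

\section{Preliminaries and main results}

\subsection{Travelling waves}
We write $\bar u$ or $\av u$ for the mean value of $u$ over $\omega$, and we set $\Sigma=\R\times\omega$. Our first assumption is the following.
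\begin{enumerate}
\item[(A1)] $\omega\subset\R^{n-1}$ is a bounded smooth domain, $\beta$ and $\mu$ are positive H\"older continuous functions on its closure, and $q\ge1$. The case $n=1$, in which $\omega$ is a point, is allowed.
\end{enumerate}
For $a\in[0,1]$, let $\sigma(a)$ be the largest Neumann eigenvalue of $d_I\Delta_y+\beta a^q-\mu$ in $\omega$. Let $\varphi_a>0$ be its eigenfunction, with $\av{\varphi_a^2}=1$. Then $\sigma(0)<0$ and
\begin{equation}\label{sigmaprime}
\sigma'(a)=qa^{q-1}\av{\beta\varphi_a^2}.
\end{equation}
Biologically, $\sigma(a)$ is the growth rate of the infection when the susceptible density equals $a$. We assume that the disease can invade:
\begin{enumerate}
\item[(A2)] $r:=\sigma(1)>0$; equivalently, $\mathcal R_0:=\sup_{\varphi\ne0}\av{\beta\varphi^2}/\av{d_I|\nabla\varphi|^2+\mu\varphi^2}>1$.
\end{enumerate}
The unique zero of $\sigma$ is then the herd immunity threshold $S_c=\mathcal R_0^{-1/q}$.

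A \emph{travelling wave} is a classical solution $(\Phi,\Psi)(z,y)$, $z=x-ct$, of the equations in \eqref{model} on $\Sigma$, with the Neumann condition, such that
\[
0<\Phi<1,\qquad 0<\Psi\in L^\infty(\Sigma),\qquad (\Phi,\Psi)\to(1,0)\ \text{ uniformly in $y$ as } z\to+\infty .
\]
It is \emph{minimal} if $c=c_*:=2\sqrt{d_Ir}$. For existence we refer to \cite{HI,Huang,Gil}. Our results apply to every minimal wave, and the proofs use neither existence nor uniqueness.

Set $h=q\beta\Phi^{q-1}$. A number $\Lambda$ with $\re\Lambda>0$ is an \emph{unstable eigenvalue} of a minimal wave if the Neumann problem
\begin{equation}\label{eig}
\left\{\begin{array}{l}
d_S\Delta s+c_*s_z-h\Psi s-\beta\Phi^qi=\Lambda s,\smallskip\\
d_I\Delta i+c_*i_z+(\beta\Phi^q-\mu)i+h\Psi s=\Lambda i
\end{array}\right.\qquad\text{in }\Sigma
\end{equation}
has a nontrivial solution with $s$ and $i/\Psi$ bounded. The bound on $i/\Psi$ excludes the trivial instability caused by placing infected individuals far ahead of the wave.

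\subsection{Instability of the minimal waves}
Let $\Theta:[0,\infty)\to[S_c,1)$ be the solution of
\begin{equation}\label{Theta}
\Theta'=4(1-\Theta)\sqrt{1-\sigma(\Theta)/r},\qquad\Theta(0)=S_c .
\end{equation}
For $\lambda\in\mathbb C_+:=\{\re\lambda>0\}$, put $\ell(\lambda)=1+\sqrt{1+\lambda}$, so that $\re\ell>2$, and define
\begin{equation}\label{K}
K(\lambda)=\int_0^\infty\sigma'(\Theta(\tau))\left(\frac{1-\Theta(\tau)}{1-S_c}\right)^{\ell(\lambda)/2}e^{-\lambda\tau}\,d\tau .
\end{equation}
The function $K$ is analytic in $\mathbb C_+$, positive on $(0,\infty)$, and independent of $d_S$.

\begin{Theorem}\label{th1}
Assume that {\rm(A1)--(A2)} hold. Let $D$ be an open disc whose closure lies in $\mathbb C_+$, with $K\ne0$ on $\partial D$. Then there exists $d_*>0$ such that, for $d_S\ge d_*$, the following assertions hold.
\begin{enumerate}
\item[\rm(i)] If $K$ has a zero in $D$, every minimal wave has an unstable eigenvalue in $(rd_I/d_S)D$.
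\item[\rm(ii)] If $K$ has no zero in $D$, no minimal wave has an unstable eigenvalue in $(rd_I/d_S)D$.
\end{enumerate}
\end{Theorem}

The next result shows that either heterogeneity or nonlinear incidence can produce zeros of $K$, and that one of the two is needed.

\begin{Theorem}\label{th2}
Assume that {\rm(A1)} holds.
\begin{enumerate}
\item[\rm(i)] Let $q=1$ and $\max\beta>2\min\beta$. Fix $R>1$ and an integer $N\ge1$, and set
\[
\mu=\beta/R+\delta(\beta-\min\beta).
\]
For every small $\delta>0$ there is $d_0>0$ such that, if $d_I<d_0$, then {\rm(A2)} holds and $K$ has at least $N$ distinct zeros in $\mathbb C_+$. Moreover, $\mathcal R_0\to R$ as $d_I\to0$.
\item[\rm(ii)] Let $\beta,\mu$ be constants and let $q\ge6$ be an integer. If $\mathcal R_0=\beta/\mu$ is large enough, then $K$ has a zero in $\mathbb C_+$.
\item[\rm(iii)] If $q=1$, $\beta$ is constant and {\rm(A2)} holds, then $K$ has no zero in $\mathbb C_+$.
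\end{enumerate}
\end{Theorem}

\subsection{Long-time behavior of \eqref{model}}
Let $\mathcal D$ be the set of continuous initial data on the closure of $\Omega$ with
\[
0\le S_0\le1,\qquad I_0\ge0,\qquad e^{x^2}(1-S_0+I_0)\to0\ \text{ uniformly in $y$ as }x\to\infty .
\]
It is a complete metric space for the distance $\sup e^{x^2}(|S_0-\tilde S_0|+|I_0-\tilde I_0|)$. For such data $0\le S\le1$, and \eqref{model} has a unique global solution which is bounded on bounded time intervals.

We say that the solution \emph{converges to a travelling wave} if there are a wave $(\Phi,\Psi)$, of any speed, and a function $X(t)\to\infty$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{z\ge-L,\ y\in\omega}\big|(S,I)(X(t)+z,y,t)-(\Phi,\Psi)(z,y)\big|=0\qquad\text{for every }L>0 .
\end{equation}
The shift $X$ is arbitrary, so a logarithmic delay is allowed. Nothing is required far behind the front.

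\begin{Theorem}\label{th3}
Assume that {\rm(A1)--(A2)} hold and that $K$ has a zero in $\mathbb C_+$, as in Theorem \ref{th2}{\rm(i)} or {\rm(ii)}. Then for every sufficiently large $d_S$ there is a dense $G_\delta$ subset of $\mathcal D$ for which the solution of \eqref{model} does not converge to any travelling wave.
\end{Theorem}

\begin{Remark}
(i) The zeros of $K$ are not real, so the instability is oscillatory. By Hurwitz's theorem, they persist under small changes of $\beta,\mu,d_I$ and $q$.

(ii) The failure of convergence is not caused by extinction. Suppose that $I_0\not\equiv0$. The comparison functions in the proof of Lemma \ref{upgrade} show that $I\to0$ uniformly on $\{x\ge ct\}$ if $c>c_*$, while $S$ does not tend to $1$ uniformly there if $0<c<c_*$.
\end{Remark}

\section{Proof of Theorem \ref{th1}}

Let $\e=d_I/d_S$. We measure $t$, $x$, $y$ and $I$ in the units $1/(\e r)$, $\sqrt{d_I/r}/\e$, $\sqrt{d_I/r}$ and $\e$, and we divide $\beta,\mu,\sigma$ and $K$ by $r$. Then $\sigma(a)$ is the principal eigenvalue of $\Delta_y+\beta a^q-\mu$, we have $\sigma(1)=1$, and a minimal wave satisfies
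\begin{equation}\label{wave}
\mathcal A\Phi=J:=\beta\Phi^q\Psi,\qquad \e^2\Psi_{zz}+\Delta_y\Psi+2\e\Psi_z+(\beta\Phi^q-\mu)\Psi=0,
\end{equation}
where $\mathcal A=\partial_z^2+\e^{-2}\Delta_y+2\partial_z$. Neumann conditions are always understood. In this section $\e$ is small, and the positive constants $C,c_0$ and all error terms are uniform with respect to $\e$ and to the choice of the wave.

On bounded functions with zero mean in $y$, the semigroup generated by $\mathcal A$ has norm at most $Ce^{-c_0t/\e^2}$. Hence, for bounded $u$ and $\re\lambda\ge0$,
\begin{equation}\label{flat}
\|u-\bar u\|_\infty\le C\e^2\|(\mathcal A-\lambda)u\|_\infty .
\end{equation}

\subsection{The shape of a minimal wave}

\begin{Lemma}\label{basic}
As $z\to-\infty$, $(\Phi,\Psi)$ tends uniformly to a constant $(\Phi_-,0)$. We have $\int_\R\bar J=2(1-\Phi_-)$, $\int_\R\bar\Psi\le C$, $\|\Phi-\bar\Phi\|_\infty\le C\e$, and
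\begin{equation}\label{slope}
0<\bar\Phi'(z)=2(1-\bar\Phi(z))-\int_z^\infty\bar J\le\int_{-\infty}^z\bar J\le2 .
\end{equation}
Moreover, as $\e\to0$, uniformly in $\Sigma$ and with $a=\bar\Phi(z)$,
\begin{equation}\label{frozen}
\frac{\Psi^2}{\av{\Psi^2}}=\varphi_a^2+o(1),\qquad
\frac{\nabla_y\Psi}{\Psi}=\frac{\nabla_y\varphi_a}{\varphi_a}+o(1),\qquad
1+\frac{\e\Psi_z}{\Psi}=\sqrt{1-\sigma(a)}+o(1).
\end{equation}
\end{Lemma}

\begin{proof}
We have $\bar\Phi''+2\bar\Phi'=\bar J>0$. Thus $e^{2z}\bar\Phi'$ is increasing, and it is positive because $\bar\Phi$ is bounded at $-\infty$. Let $\Phi_-=\bar\Phi(-\infty)$. The increasing function $\bar\Phi'+2\bar\Phi$ has the limits $2\Phi_-$ and $2$. This gives the value of $\int\bar J$ and \eqref{slope}.

In the variables $(z/\e,y)$ the equation for $\Psi$ has uniformly bounded coefficients. The Harnack inequality and elliptic estimates give
\begin{equation}\label{harnack}
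\e|\Psi_z|+|\nabla_y\Psi|\le C\Psi .
\end{equation}
Integrating the equation, we find that $\Psi$ is integrable. By \eqref{harnack}, $\Psi$ and $\Psi_z$ vanish at both ends, and so $\int\av{\mu\Psi}=\int\bar J\le2$. Using \eqref{harnack} again, we get $\Psi\le C/\e$, and \eqref{flat} yields $\|\Phi-\bar\Phi\|_\infty\le C\e$. Applied to limits of translates of $\Phi$, \eqref{flat} also shows that $\Phi\to\Phi_-$ uniformly as $z\to-\infty$.

To prove \eqref{frozen}, note that $Y=e^{z/\e}\av{\varphi_1\Psi}$ satisfies
\[
\e^2Y''=e^{z/\e}\av{\beta(1-\Phi^q)\varphi_1\Psi}>0,\qquad Y(-\infty)=0 .
\]
Hence $Y$ is increasing. Take sequences $\e\to0$ and $z_\e$ with $\bar\Phi(z_\e)\to a$. Along a subsequence, $e^\xi\Psi(z_\e+\e\xi,y)/\bar\Psi(z_\e)$ converges in $C^1_{loc}$ to a positive solution of
\[
\psi_{\xi\xi}+\Delta_y\psi+(\beta a^q-\mu-1)\psi=0\quad\text{in }\Sigma .
\]
Expand $\psi$ in the eigenfunctions of $\Delta_y+\beta a^q-\mu$, whose eigenvalues are $\sigma(a)=\sigma_0>\sigma_1\ge\cdots$. The coefficients satisfy $\psi_j''=(1-\sigma_j)\psi_j$, and positivity gives $|\psi_j|\le C_j\psi_0$ on $\R$. Comparing growth rates, we obtain $\psi_j=0$ for $j\ge1$. Since $Y$ is increasing, $\psi_0$ is positive and nondecreasing. It is therefore a multiple of $e^{\sqrt{1-\sigma(a)}\,\xi}$, also when $a=1$. This proves \eqref{frozen}.
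\end{proof}

Let $\varphi_c=\varphi_{S_c}$, $k_c=\sigma'(S_c)/2$ and $u=\av{\varphi_c\Psi}$. We translate the wave so that $u$ attains its maximum at $z=0$, and we introduce the inner variable $\eta=z/\sqrt\e$.

\begin{Lemma}\label{layer}
For small $\e$ we have $\Phi_-<S_c$ and
\begin{equation}\label{decay}
\Psi+J\le C\e^{-1/2}e^{-c_0|\eta|}.
\end{equation}
As $\e\to0$, $\Phi$ converges uniformly to $\Phi_0(z):=1-(1-S_c)e^{-2\max\{z,0\}}$. Every sequence $\e\to0$ has a subsequence along which $\sqrt\e\,\bar J\to F''$ locally uniformly in $\eta$, where
\begin{equation}\label{blasius}
\begin{gathered}
F'''+k_cFF''=0,\qquad F(0)=0,\\
0<F'\le C\min\{1,e^{c_0\eta}\},\qquad 0<F''\le Ce^{-c_0|\eta|}.
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: an equation for $u$.} Multiply the equation for $\Psi$ by $\varphi_c$ and average. The function $p=\e u'/u$ then satisfies
\[
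\e p'+(2+p)p=-\frac{\av{\beta(\Phi^q-S_c^q)\varphi_c\Psi}}{u}=-b(z)(\bar\Phi-S_c)+O(\e),
\quad b=\frac{\bar\Phi^q-S_c^q}{\bar\Phi-S_c}\,\frac{\av{\beta\varphi_c\Psi}}{u}.
\]
Here $c_0\le b\le C$, and $1/2\le2+p\le C$ by \eqref{frozen}. We regard $2+p$ as a given coefficient, integrate from $-\infty$ and use $|\bar\Phi'|\le2$. The result is
\begin{equation}\label{logu}
(\ln u)'=-\frac{k(z)}{\e}(\bar\Phi-S_c)+O(1),\qquad
k(z)=\frac1\e\int_{-\infty}^zb(z')\,e^{-\frac1\e\int_{z'}^z(2+p)}dz' .
\end{equation}
Clearly $c_0\le k\le C$. By \eqref{sigmaprime} and \eqref{frozen}, $k(z_\e)\to k_c$ whenever $\e\to0$ and $\bar\Phi(z_\e)\to S_c$. Since $u'(0)=0$, we also get $\bar\Phi(0)=S_c+O(\e)$.

Let $F_\e(\eta)=(\bar\Phi-S_c)/\sqrt\e$. Then $F_\e(0)\to0$, $0<F_\e'\le2$, and
\begin{equation}\label{inner}
F_\e''+2\sqrt\e F_\e'=\sqrt\e\,\bar J,\qquad \frac{d}{d\eta}\ln u=-kF_\e+O(\sqrt\e).
\end{equation}

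\emph{Step 2: $c_0\le\sqrt\e\,u(0)\le C$.} By \eqref{inner}, $u\ge c_0u(0)$ for $|\eta|\le1$. The upper bound follows from $\int u\,dz\le C$.

Since $\int\bar J\ge2(1-\bar\Phi(0))$, there is $z_1$ with $\int_{z_1}^\infty\bar J=1-S_c$. By \eqref{slope}, $\bar\Phi'\ge(1-S_c)/2$ at all points $z\ge z_1$ where $\bar\Phi\le S_c+(1-S_c)/4$. With $z_2=\max\{z_1,0\}$, it follows that
\[
(\bar\Phi(z)-S_c)\operatorname{sgn}(z-z_2)\ge c_0\min\{|z-z_2|,1\}-C\e\qquad\text{for }z\ge z_1 .
\]
Now \eqref{logu} gives $\int_{z_1}^\infty u\,dz\le C\sqrt\e\,u(z_2)\le C\sqrt\e\,u(0)$. As $\bar J\le Cu$, the lower bound follows.

\emph{Step 3: the limit.} By \eqref{frozen}, $\bar J/u$ tends to a positive constant, locally uniformly in $\eta$. By \eqref{inner} and Step 2, along a subsequence $F_\e\to F$ in $C^2_{loc}$, where
\[
F''=\lim\sqrt\e\,\bar J>0,\qquad(\ln F'')'=-k_cF,\qquad F(0)=0 .
\]
Since $F'\ge0$ and $F''>0$, we have $F'>0$. This applies to every sequence, so $\pm F_\e(\pm1)\ge c_0$ for small $\e$. In particular $\Phi_-<S_c$. Because $F_\e$ is increasing, \eqref{inner} gives $u\le C\e^{-1/2}e^{-c_0|\eta|}$, and \eqref{decay} follows from \eqref{harnack}. The remaining bounds in \eqref{blasius} and the convergence to $\Phi_0$ follow from \eqref{decay} and \eqref{slope}.
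\end{proof}

\subsection{The eigenvalue problem}
In \eqref{eig} we put $\Lambda=\e r\lambda$ and, in the new units, $i=\e^{-1}\Psi M$. We also add a constant forcing term $f\in\mathbb C$. This gives
\begin{equation}\label{sM}
(\mathcal A-\lambda)s=h\Psi s+\e^{-1}JM,\qquad(\lambda-\mathcal G)M=hs+f,
\end{equation}
where
\[
\mathcal GM=\e M_{zz}+2\Big(1+\frac{\e\Psi_z}{\Psi}\Big)M_z+\frac{1}{\e\Psi^2}\nabla_y\cdot(\Psi^2\nabla_yM).
\]
Unstable eigenvalues correspond to nontrivial bounded solutions with $f=0$. For fixed $\e$, the operator $\mathcal G$ is uniformly elliptic, has bounded coefficients, and has no term of order zero. Its resolvent on bounded continuous functions is the Laplace transform of a Markov semigroup. It is therefore analytic in $\mathbb C_+$, and
\begin{equation}\label{res}
\|(\lambda-\mathcal G)^{-1}\|\le1/\re\lambda .
\end{equation}

\begin{Lemma}\label{grad}
Suppose that $\|M\|_\infty+\|\mathcal GM\|_\infty\le1$. For every $L>0$ there is $C_L$ such that, for small $\e$,
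\[
g:=|M_z|+\e^{-1}|\nabla_yM|\le C_L\qquad\text{for }|z|\le L .
\]
\end{Lemma}

\begin{proof}
Elliptic estimates in $(z/\e,y)$ give $g\le C/\e$. Suppose that the maximum of $(L+1-|z|)g$ tends to infinity along a sequence $\e\to0$. Let it be attained at $(z_\e,y_\e)$, and let $g_\e=g(z_\e,y_\e)$. Then $g_\e\to\infty$ and $(L+1-|z_\e|)/\e\to\infty$. The functions
\[
m_\e(\xi,y)=\frac{M(z_\e+\e\xi,y)-M(z_\e,y_\e)}{\e g_\e}
\]
satisfy $|\partial_\xi m_\e|+|\nabla_ym_\e|\le2$ on sets that exhaust $\Sigma$, and this quantity equals $1$ at $(0,y_\e)$. By \eqref{frozen}, a subsequence converges in $C^1_{loc}$ to a nonconstant Lipschitz solution of
\[
m_{\xi\xi}+Bm_\xi+\varphi_a^{-2}\nabla_y\cdot(\varphi_a^2\nabla_ym)=0,\qquad B=2\sqrt{1-\sigma(a)} .
\]
Here $a\le\Phi_0(L+1)<1$, so $B>0$. The coefficients of $m$ in the eigenfunctions of the transverse operator satisfy $m_j''+Bm_j'=\theta_jm_j$, with $\theta_0=0$ and $\theta_j>0$ for $j\ge1$. They grow at most linearly. Hence $m_0$ is constant and all other $m_j$ vanish, which is a contradiction.
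\end{proof}

The following lemma is the main step.

\begin{Lemma}\label{limit}
Let $\e\to0$ along a sequence, let $\lambda_\e\to\lambda\in\mathbb C_+$, and let $(s,M)$ be bounded solutions of \eqref{sM} with parameters $\lambda_\e,f_\e$. Suppose that $\|s\|_\infty+|f_\e|=1$ and $f_\e\to f$. Then there exists $s_0\in\mathbb C$ such that
\[
s_0K(\lambda)+f/\lambda=0\qquad\text{and}\qquad(s_0,f)\ne(0,0).
\]
\end{Lemma}

\begin{proof}
We pass to subsequences without further mention. By \eqref{res}, $M$ and $\mathcal GM$ are uniformly bounded, so Lemma \ref{grad} applies. By \eqref{flat} and \eqref{decay}, $\|s-\bar s\|_\infty\le C\sqrt\e$.

\emph{Step 1: averaging.} Let $w=\Psi^2/\av{\Psi^2}$. By \eqref{frozen}, $\e w_z=o(1)$. Multiply the equation for $M$ by $w$ and average over $\omega$. The transverse term disappears. By \eqref{sigmaprime}, \eqref{frozen} and Lemma \ref{grad}, locally uniformly in $z$,
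\begin{equation}\label{averaged}
\e\av{wM_z}_z+B_0(z)\av{\varphi_{\Phi_0}^2M_z}=\lambda\bar M-\sigma'(\Phi_0)\bar s-f+o(1),
\end{equation}
where $B_0=2\sqrt{1-\sigma(\Phi_0)}$.

\emph{Step 2: the layer.} Let $v_\e(\eta)=\bar s(\sqrt\e\eta)$ and $\tilde M(\eta,y)=M(\sqrt\e\eta,y)/\sqrt\e$. Then
\begin{equation}\label{veq}
v_\e''+2\sqrt\e\,v_\e'-\e\lambda_\e v_\e=R_\e:=\av{\sqrt\e J\tilde M}+\e\av{h\Psi s}.
\end{equation}
Put $m_\e=\bar M(0)/\sqrt\e$. Lemma \ref{grad} and the bound on $M$ give $|\tilde M-m_\e|\le C(|\eta|+\sqrt\e)$ in $\Sigma$. Test \eqref{veq} with a fixed nonnegative, nonzero test function. The left side is bounded, and $\sqrt\e\bar J\to F''>0$. Hence $m_\e$ is bounded. Consequently, after decreasing $c_0$,
\begin{equation}\label{pin}
\bar M(0)\to0,\qquad|R_\e|\le Ce^{-c_0|\eta|}.
\end{equation}
Thus $v_\e\to v(\eta)$ and $\tilde M\to m(\eta)$ locally uniformly, and $M_z=\tilde M_\eta$ converges weakly-$*$ to $m'$ on bounded sets. In the variable $\eta$, the first term of \eqref{averaged} is $\sqrt\e$ times the derivative of a bounded function. Passing to the limit in \eqref{veq} and \eqref{averaged}, we find
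\[
v''=F''m,\qquad 2m'=-2k_cv-f,\qquad|v|\le1 .
\]
By Proposition \ref{appblasius},
\begin{equation}\label{vform}
v=AF'-f/(2k_c)\qquad\text{for some }A\in\mathbb C .
\end{equation}

\emph{Step 3: matching.} Write $\ell_\e=\ell(\lambda_\e)$. The homogeneous solutions of \eqref{veq} are $e^{-\ell_\e\sqrt\e\eta}$ and $e^{(\ell_\e-2)\sqrt\e\eta}$, and $\re\ell_\e>2$. Its fundamental solution is bounded by $|\eta|e^{C\sqrt\e|\eta|}$. We use variation of constants from $\pm\infty$, together with \eqref{pin} and the boundedness of $v_\e$. This yields
\begin{equation}\label{match}
\begin{aligned}
v_\e&=A_\e^+e^{-\ell_\e\sqrt\e\eta}+O(e^{-c_0|\eta|})&&\text{for }\eta\ge0,\\
v_\e&=A_\e^-e^{(\ell_\e-2)\sqrt\e\eta}+O(e^{-c_0|\eta|})&&\text{for }\eta\le0 .
\end{aligned}
\end{equation}
It follows that $A_\e^\pm\to v(\pm\infty)$. Set $s_0=v(+\infty)$. Then $\bar s(z)\to s_0e^{-\ell(\lambda)z}$ for $z>0$.

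If $s_0=f=0$, then $v=0$ by \eqref{vform}, because $F'(+\infty)>0$. In that case \eqref{match} gives $\|s\|_\infty\to0$, contrary to the normalization. Hence $(s_0,f)\ne(0,0)$.

\emph{Step 4: the region ahead of the layer.} By Lemma \ref{grad}, $M$ converges locally uniformly to a bounded function $M_0(z)$, and $M_z$ converges weakly-$*$ to $M_0'$ on bounded sets. By \eqref{pin} and \eqref{averaged},
\[
M_0(0)=0,\qquad B_0M_0'=\lambda M_0-s_0\sigma'(\Phi_0)e^{-\ell(\lambda)z}-f\quad\text{for }z>0 .
\]
Let $\zeta'=B_0(\zeta)$ and $\zeta(0)=0$. Then $\Phi_0(\zeta(\tau))$ solves \eqref{Theta}, so $e^{-2\zeta}=(1-\Theta)/(1-S_c)$. Integrating the derivative of $e^{-\lambda\tau}M_0(\zeta(\tau))$ over $(0,\infty)$, we obtain $0=M_0(0)=s_0K(\lambda)+f/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Assertion (ii) follows by contradiction from Lemma \ref{limit} with $f_\e=0$. For the same reason, in both cases, no value $\lambda\in\partial D$ is an eigenvalue when $\e$ is small.

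Now let $\lambda_0\in D$ be a zero of $K$. Suppose that there are a sequence $\e\to0$ and minimal waves with no eigenvalue $\lambda$ in the closure of $D$. For $f=1$, system \eqref{sM} is equivalent to
\[
s-\mathcal T(\lambda)s=(\e\lambda)^{-1}(\mathcal A-\lambda)^{-1}J,\qquad
\mathcal T(\lambda)s=(\mathcal A-\lambda)^{-1}\big[h\Psi s+\e^{-1}J(\lambda-\mathcal G)^{-1}(hs)\big].
\]
By \eqref{decay}, $\mathcal T(\lambda)$ is a compact operator on bounded continuous functions, and it is analytic in $\lambda$. By the Fredholm alternative, there is a solution $s_\e(\lambda)$ which is analytic near the closure of $D$.

The norms $\|s_\e(\lambda)\|_\infty$ are bounded on $\partial D$, uniformly in $\e$. Otherwise we could normalize and apply Lemma \ref{limit} with $f=0$, which would give a zero of $K$ on $\partial D$. By the maximum modulus principle, $\|s_\e(\lambda_0)\|_\infty$ is bounded too. Normalizing $s_\e(\lambda_0)$, we can apply Lemma \ref{limit} with $f\ne0$. It gives $f/\lambda_0=-s_0K(\lambda_0)=0$, a contradiction.
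\end{proof}

\section{Proof of Theorem \ref{th2}}

We return to the original units. The power in \eqref{K} has modulus at most $1$. All limits of $K$ below follow from dominated convergence and are locally uniform in $\mathbb C_+$.

\begin{proof}[Proof of {\rm(i)}]
Let $\beta_1=\min\beta$, $\beta_2=\max\beta$, $a_*=1/R$ and $0<\delta<1-a_*$. As $d_I\to0$, the variational formula for $\sigma$ shows that, uniformly in $a$,
\[
\sigma(a)\to\max_y\,(\beta a-\mu)=\sigma_\delta(a):=\beta_1(a-a_*)+(\beta_2-\beta_1)\max\{a-a_*-\delta,0\}.
\]
Thus (A2) holds for small $d_I$, and $S_c\to a_*$, that is, $\mathcal R_0\to R$. The function $\sigma$ is convex and $\beta_1\le\sigma'\le\beta_2$. Hence $\sigma'\to\sigma_\delta'$ locally uniformly away from $a_*+\delta$. It follows that $K\to K_\delta$, where $K_\delta$ is defined by \eqref{Theta}--\eqref{K} with $\sigma_\delta$ in place of $\sigma$.

Next let $\delta\to0$, and put $\tau_\delta=\delta/(4(1-a_*))$. For fixed $\xi>0$ we have $\Theta(\tau_\delta\xi)=a_*+\delta\xi+o(\delta)$. For $\lambda=w/\tau_\delta$ we have $\ell(\lambda)=O(\delta^{-1/2})$, so the power in \eqref{K} tends to $1$ at $\tau=\tau_\delta\xi$. Therefore
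\[
\frac{K_\delta(w/\tau_\delta)}{\tau_\delta}\to\int_0^1\beta_1e^{-w\xi}d\xi+\int_1^\infty\beta_2e^{-w\xi}d\xi=\frac{\beta_1+(\beta_2-\beta_1)e^{-w}}{w}.
\]
The limit vanishes at $w=\ln(\beta_2/\beta_1-1)+(2j+1)\pi\mathrm i$ for all $j\in\mathbb Z$. These points lie in $\mathbb C_+$ because $\beta_2>2\beta_1$. Two applications of Hurwitz's theorem complete the proof.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Here $\sigma(a)=\beta(a^q-S_c^q)$, and $S_c\to0$ as $\mathcal R_0\to\infty$. By \eqref{Theta}, $\Theta(S_c\xi/4)/S_c$ is at most $1+\xi$ and converges to $1+\xi$. For $\lambda=4w/S_c$ the power in \eqref{K} again tends to $1$. With $m=q-1\ge5$, we obtain
\[
\frac{4K(4w/S_c)}{q\beta S_c^q}\to\int_0^\infty(1+\xi)^me^{-w\xi}d\xi=\frac1wP\Big(\frac1w\Big),\qquad P(x)=\sum_{j=0}^m\frac{m!}{(m-j)!}\,x^j .
\]
By Hurwitz's theorem, it suffices to show that $P$ has a zero in $\mathbb C_+$.

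Suppose that it has none. The Hermite--Biehler theorem says that if all zeros of a real polynomial have negative real part, then its even part is a polynomial in $x^2$ with only real zeros. Apply it to $P(x+\theta)$ and let $\theta\downarrow0$. We find that the even part of $P$ equals $\prod_{j=1}^l(1+a_jx^2)$, with $l=\lfloor m/2\rfloor$ and real $a_j$. Its coefficients give
\[
\sum_ja_j=m(m-1),\qquad\sum_{j<j'}a_ja_{j'}=m(m-1)(m-2)(m-3).
\]
The inequality $(\sum a_j)^2\le l\sum a_j^2$ now becomes
\[
(l-1)m(m-1)\ge2l(m-2)(m-3).
\]
For $m=5,6,7$ this reads $20\ge24$, $60\ge72$ and $84\ge120$. For $m\ge8$ it fails because $m(m-1)<2(m-2)(m-3)$. This contradiction proves (ii).
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Here $\sigma(a)=\beta(a-S_c)$, and \eqref{Theta} gives $1-\Theta=(1-S_c)(1+2\tau)^{-2}$. Integration by parts yields
\[
\frac{K(\lambda)}\beta=\int_0^\infty\frac{e^{-\lambda\tau}}{(1+2\tau)^{\ell}}\,d\tau
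=\frac1{\lambda+2\ell}+\int_0^\infty\frac{4\ell}{(\lambda(1+2\tau)+2\ell)^2}\,\frac{e^{-\lambda\tau}}{(1+2\tau)^{\ell}}\,d\tau .
\]
The numbers $\lambda$ and $\ell$ lie in the same quadrant, so $|\lambda(1+2\tau)+2\ell|\ge|\lambda+2\ell|>2|\ell|$. Since $\re\ell>2$, the last integral has modulus at most $2|\ell|/|\lambda+2\ell|^2<1/|\lambda+2\ell|$. Hence $K(\lambda)\ne0$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

Fix $d_S$ so large that every minimal wave has an unstable eigenvalue and satisfies $\Phi_-<S_c$. This is possible by Theorem \ref{th1} and Lemma \ref{layer}. From now on, constants may depend on $d_S$ and on the wave. We choose units in which $d_I=r=1$, so that $c_*=2$, and we write $d=d_S$. Even reflection in $x$ extends each solution to $\Sigma$, so the corners of $\Omega$ play no role.

We write $U=(S,I)$, $W=(\Phi,\Psi)$ and $U^X(t)=U(X(t)+\cdot,\cdot,t)$. For $\kappa\in(0,1)$, let
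\[
\|(s,i)\|_\kappa=\sup\big(|s|+e^{\kappa z_+}|i|\big),\qquad z_+=\max\{z,0\},
\]
where the supremum is taken over the set on which $(s,i)$ is defined. We first show that \eqref{conv} implies a much stronger convergence.

\begin{Lemma}\label{upgrade}
Suppose that \eqref{conv} holds for a solution with initial data in $\mathcal D$. Then $W$ is minimal, and $X$ can be chosen smooth with $X'(t)\to2$. Moreover, for every $\kappa\in(0,1)$,
\[
\|W\|_\kappa<\infty\qquad\text{and}\qquad\|U^X(t)-W\|_\kappa\to0\ \text{ as }t\to\infty .
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: boundedness.} Let $\psi=1/\cosh(\alpha(x-x_0))$ with $\alpha^2<\min\mu$. Adding the two equations and using $|\psi''|\le\alpha^2\psi$ and $S\le1$, we get
\[
\frac d{dt}\int_\Sigma(S+I)\psi\le C-c_0\int_\Sigma(S+I)\psi ,
\]
uniformly in $x_0$. This bounds the local $L^1$-norms of $I$. Since $I_t\le\Delta I+CI$, the function $I$ is bounded.

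Let $c$ be the speed of $W$ and let $t_j\to\infty$. By parabolic estimates and uniqueness for the Cauchy problem, $U(X(t_j)+x,y,t_j+t)\to W(x-ct,y)$ locally uniformly for $t\ge0$. For $\tau_j\in[0,1]$, consider $X(t_j+\tau_j)-X(t_j)-c\tau_j$. No subsequence tends to $-\infty$ or $+\infty$. Indeed, by \eqref{conv} the solution is close to $(1,0)$ far ahead of $X$, and this remains true for one unit of time. A nonzero finite limit would be a period of $W$, which is impossible. So this quantity tends to zero. After a change of size $o(1)$, we may assume that $X$ is smooth and $X'\to c$.

\emph{Step 2: the region ahead of the front.} The supersolution $Ce^{-(x-2t)}\varphi_1$ for $I$ shows that $c\le2$. Let $0<c'<2$ and $0<\theta<1-c'^2/4$. By \eqref{conv}, $\beta(1-S^q)$ is as small as we wish on $\{x\ge X(t)+L\}$ when $L$ and $t$ are large. Hence, for large $l$, the function
\[
e^{\theta\tau-c'\xi/2}\cos\Big(\frac{\pi\xi}{2l}\Big)\varphi_1(y),\qquad\xi=x-x_0-c'\tau\in(-l,l),\quad\tau=t-t_0-1\ge0,
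\]
is a subsolution of the equation for $I$ as long as its support stays in that region. By the parabolic Harnack inequality, its multiple by $c_0I(x_0,y_0,t_0)$ lies below $I$ at $\tau=0$. Since $I$ is bounded,
\[
I(x_0,y_0,t_0)\le Ce^{-\theta\tau}
\]
for all such $\tau$ and all large $t_0$. If $c<2$, we take $c'>c$ and $x_0$ large, and let $\tau\to\infty$. This contradicts $I>0$. Thus $c=2$.

For any $\delta>0$ and large $t_0$, we may now take $\tau=(x_0-X(t_0)-C)/(2+\delta-c')$ whenever this number is positive. The ratio $\theta/(2+\delta-c')$ can be made arbitrarily close to $(2+c')/4$, and hence to $1$. So for each $\kappa<1$ we have $I(X(t)+z,y,t)\le C_\kappa e^{-\kappa z_+}$ for large $t$. The same bound holds for $\Psi$. Together with \eqref{conv}, this gives the weighted convergence on $\{z\ge-L\}$ for every $L$.

\emph{Step 3: the region behind the front.} Fix $a\in(\Phi_-,S_c)$ and $k>0$ with $k^2+3k+\sigma(a)<0$. Let $0<\delta<a-\Phi_-$, and choose $L$ so that $|W-(\Phi_-,0)|\le\delta/2$ for $z\le-L$. Put $Y(t)=X(t)-L$. For large $t$ we have $1\le Y'\le3$, and $|U-(\Phi_-,0)|\le\delta$ on $\{x=Y(t)\}$. We apply the maximum principle three times in $\{0<x<Y(t)\}$.

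First, $S$ is a subsolution of the heat equation. Hence $S\le\Phi_-+\delta+O(t^{-1/2})$, and in particular $S\le a$ for large $t$.

Second, let $E=e^{-kY(t)}\cosh(kx)\le1$. Both $E\varphi_a$ and $e^{\sigma(a)t}\varphi_a$ are now supersolutions of the equation for $I$. Thus $I\le C\delta E+O(e^{\sigma(a)t})$. Since $\sigma(a)<-3k$, we get $I\le2C\delta E$ for large $t$, with $C$ independent of $\delta$.

Third, $(\partial_t-d\Delta)E\le-kE$. Hence $S-C'\delta E$ is a supersolution of the heat equation, for some $C'$ independent of $\delta$. It follows that $S\ge\Phi_--(1+C')\delta-O(t^{-1/2})$.

Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

Let $\mathcal W$ be the set of minimal waves with $\|W\|_\kappa<\infty$ for all $\kappa<1$. Fix $W\in\mathcal W$ and an unstable eigenvalue $\Lambda$, and let $\mathcal L$ be the operator on the left side of \eqref{eig}. Let $\mathcal X$ be the Hilbert space with norm
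\[
\|(s,i)\|^2=\int_\Sigma\big(\rho_1^2|s|^2+\rho_2^2|i|^2\big),\qquad\rho_1=e^{-\alpha|z|},\quad\rho_2=Ae^{\kappa z_+}\rho_1 .
\]
For functions on $\{z>-X\}$ we use the same norm, with the integral restricted to that set. Note that $\|v\|\le C\|v\|_\kappa$. In particular, $\mathcal X$ contains the eigenfunction and $W_z$.

\begin{Lemma}\label{split}
One can choose $\kappa\in(0,1)$, $\alpha>0$, $A>0$ and numbers $0<\theta$, $e^\theta<\varrho_-<\varrho_+$ with the following property. There are a real projection $P\ne0$ of finite rank commuting with $e^{\mathcal L}$, and an equivalent norm $|\cdot|_*$ on $\mathcal X$, such that $PW_z=0$ and
\[
|e^{\mathcal L}Pv|_*\ge\varrho_+|Pv|_*,\qquad|e^{\mathcal L}(1-P)v|_*\le\varrho_-|(1-P)v|_* .
\]
\end{Lemma}

\begin{proof}
Let $\theta=\re\Lambda/2$. Define $\mathcal L_0$ by replacing $W$ in $\mathcal L$ with $(\Phi_-,0)$ for $z<0$ and with $(1,0)$ for $z>0$. For a weight $\rho$ with $\rho'=b\rho$, and for $d'>0$, integration by parts gives
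\[
\re\int\rho^2u^*(d'u_{zz}+2u_z)\le\int(d'b^2-2b)\rho^2|u|^2,
\]
where $u^*$ is the complex conjugate of $u$. For $s$, the resulting coefficient is at most $d\alpha^2+2\alpha$. For $i$, we add the principal eigenvalue of the transverse operator. We obtain $(1-\kappa+\alpha)^2$ for $z>0$, and $\alpha^2-2\alpha+\sigma(\Phi_-)$ for $z<0$. The only off-diagonal term of $\mathcal L_0$ has norm at most $\max\beta/A$. Thus, if $1-\kappa$, $\alpha$ and $1/A$ are small,
\begin{equation}\label{diss}
\re(\mathcal L_0v,v)_{\mathcal X}\le\theta\|v\|^2 .
\end{equation}

After conjugation by the weights, $\mathcal L-\mathcal L_0$ is multiplication by a bounded matrix that vanishes as $|z|\to\infty$. Here we use $e^{\kappa z_+}\Psi\to0$. By Duhamel's formula and Rellich's theorem, $e^{\mathcal L}-e^{\mathcal L_0}$ is compact. So the spectrum of $e^{\mathcal L}$ outside the closed disc of radius $e^\theta$ consists of isolated eigenvalues of finite multiplicity, and $e^\Lambda$ is one of them.

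Choose $e^\theta<\varrho_-<\varrho_+<|e^\Lambda|$ so that the closed annulus with radii $\varrho_\pm$ contains no spectrum. Let $P$ be the spectral projection for the part of the spectrum outside the annulus, and let $|\cdot|_*$ be an adapted norm. Finally, $PW_z=0$ because $e^{\mathcal L}W_z=W_z$.
\end{proof}

Next we compare two solutions $U,\tilde U$ in the same frame $z=x-X(t)$. Let $\chi_0$ be smooth, with $0\le\chi_0\le1$, $\chi_0=0$ on $(-\infty,1]$ and $\chi_0=1$ on $[2,\infty)$. For a small $\delta_1>0$, set $\chi=\chi_0(\sqrt{\delta_1}\,x)$ and
\[
v=\tilde U^X-U^X,\qquad N_+=|P(\chi v)|_*,\qquad N_-=|(1-P)(\chi v)|_*+\|(1-\chi)v\| .
\]
Here $\chi v$ is extended by zero to $\Sigma$. The sum $N_++N_-$ is comparable to $\|v\|$, with constants independent of $\delta_1$.

\begin{Lemma}\label{cone}
There are $\delta_1>0$ and $\varrho>1$ with the following property. Suppose that, on $[t_0,t_0+1]$, the function $X$ is Lipschitz and
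\[
X\ge1/\delta_1,\qquad|X'-2|\le\delta_1,\qquad\|U^X-W\|_\kappa\le\delta_1,\qquad\|\tilde U^X-W\|_\kappa\le\delta_1 .
\]
If $N_-(t_0)\le N_+(t_0)$, then $N_-(t_0+1)\le N_+(t_0+1)$ and $N_+(t_0+1)\ge\varrho N_+(t_0)$.
\end{Lemma}

\begin{proof}
Below, $o(1)$ refers to $\delta_1\to0$. The difference $v$ satisfies
\[
v_t=\mathcal Lv+(X'-2)v_z+\mathcal Ev,
\]
where $\mathcal E$ is multiplication by a matrix and $\|\mathcal Ev\|\le o(1)\|v\|$. Indeed, the only entry that meets the unbounded ratio $\rho_2/\rho_1$ is an average of terms $q\beta(\hat S^{q-1}\hat I-\Phi^{q-1}\Psi)$ with $\|(\hat S,\hat I)-W\|_\kappa\le\delta_1$. This entry is $o(1)e^{-\kappa z_+}$. The usual energy estimate gives
\[
\sup_{[t_0,t_0+1]}\|v\|+\int_{t_0}^{t_0+1}\|v_z\|\,dt\le C\|v(t_0)\| .
\]
The derivatives of $\chi$ are $o(1)$, so Duhamel's formula on $\Sigma$ yields
\[
\|(\chi v)(t_0+1)-e^{\mathcal L}(\chi v)(t_0)\|\le o(1)\|v(t_0)\| .
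\]
The function $(1-\chi)v$ is supported in $\{z\le2\delta_1^{-1/2}-\delta_1^{-1}\}$, where $\mathcal L=\mathcal L_0+o(1)$, and it satisfies the Neumann condition at $x=0$. We repeat the computation leading to \eqref{diss} in the variable $x$. The transport term is then replaced by the time derivative of the weight, and no boundary term appears. This gives
\[
\|(1-\chi)v(t_0+1)\|\le e^\theta\|(1-\chi)v(t_0)\|+o(1)\|v(t_0)\| .
\]
If $N_-(t_0)\le N_+(t_0)$, we conclude from Lemma \ref{split} that
\[
N_+(t_0+1)\ge(\varrho_+-o(1))N_+(t_0),\qquad N_-(t_0+1)\le(\varrho_-+o(1))N_+(t_0).
\]
It remains to take $\varrho=(\varrho_-+\varrho_+)/2$ and $\delta_1$ small.
\end{proof}

We fix this $\delta_1$. For $0<\delta<\delta_1$ and an integer $T\ge1$, let $\mathcal D(W,T)$ be the set of data in $\mathcal D$ for which there is a Lipschitz function $X$ on $[T,\infty)$ with
\begin{equation}\label{stay}
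1/\delta\le X(T)\le3T,\qquad|X'-2|\le\delta,\qquad\|U^X(t)-W\|_\kappa\le\delta\quad\text{for }t\ge T .
\end{equation}

\begin{Lemma}\label{nowhere}
If $\delta=\delta(W)$ is small enough, then $\mathcal D(W,T)$ is closed and has empty interior, for every $T$.
\end{Lemma}

\begin{proof}
Closedness follows from continuous dependence on the data and the Arzel\`a--Ascoli theorem for $X$. Suppose that the interior is not empty. It then contains a datum $U_0$ with $0<S_0<1$ and $I_0>0$ everywhere, because such data are dense. Let $U,X$ be as in \eqref{stay}.

\emph{Step 1: entering the cone.} Let $\mathcal H$ be the weighted space on $\Omega$ with the norm $\|\cdot\|$ in the frame $X(T)$. For small $\delta$, the open cone $\{N_-<N_+\}\subset\mathcal H$ is not empty. Indeed, it contains the restriction of a fixed nonzero vector in the range of $P$, since $X(T)\ge1/\delta$.

On $[0,T]$ we have $I\le Ce^{-x}$, uniformly for data near $U_0$. Hence the linearization of \eqref{model} along $U$ has coefficients that are bounded as operators on $\mathcal H$. By Proposition \ref{appback}, its solution map from time $0$ to time $T$ has dense range in $\mathcal H$. So some smooth compactly supported $\psi$ is mapped into the open cone.

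For small $\vartheta>0$, the datum $U_0+\vartheta\psi$ belongs to $\mathcal D(W,T)$. Let $\tilde U$ be its solution and $\tilde X$ its shift. The quotient $(\tilde U-U)/\vartheta$ solves a linear system whose coefficients converge boundedly and pointwise to those of the linearization as $\vartheta\to0$. Hence this quotient converges in $\mathcal H$ at time $T$. We can therefore fix $\vartheta$ so that, in the frame $X$,
\[
N_-(T)<N_+(T)\qquad\text{and}\qquad\|\tilde U(T)-U(T)\|_\infty\le\delta .
\]

\emph{Step 2: the contradiction.} Let $g=\tilde X-X$, so that $|g'|\le2\delta$. In this step, constants do not depend on $\delta$. Evaluating at $x=X(T)$, we find $|\bar\Phi(-g(T))-\bar\Phi(0)|\le3\delta$. Since $\bar\Phi'>0$, this gives $|g(T)|\le C\delta$.

By elliptic estimates, $\|W_z\|_\kappa$ and $\|W_{zz}\|_\kappa$ are finite. Also $\|\chi W_z-W_z\|\le\delta$ for small $\delta$, because $X\ge1/\delta$. At any time at which $|g|\le\sqrt\delta$, \eqref{stay} therefore gives
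\[
\|\tilde U^X-W\|_\kappa\le C\sqrt\delta\le\delta_1,\qquad\|\chi v+gW_z\|\le C\delta .
\]
As $PW_z=0$ and $W_z\ne0$, it follows that
\begin{equation}\label{trap}
N_+\le C\delta,\qquad N_-\ge c_0|g|-C\delta .
\end{equation}

We claim that $N_-\le N_+$ and $|g|\le\sqrt\delta/2$ at all times $T+j$, $j=0,1,\dots$. This is true for $j=0$. If it is true for $j$, then $|g|\le\sqrt\delta$ on $[T+j,T+j+1]$. Lemma \ref{cone} gives $N_-\le N_+$ at time $T+j+1$, and \eqref{trap} then gives $|g|\le C\delta\le\sqrt\delta/2$ at that time. This proves the claim.

By Lemma \ref{cone}, $N_+(T+j)\ge\varrho^jN_+(T)\to\infty$. This contradicts \eqref{trap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Each $W\in\mathcal W$ now has its own numbers $\kappa(W)$ and $\delta(W)$. The elements of $\mathcal W$ have limits at both ends of $\Sigma$, and $e^{\kappa z_+}\Psi\to0$ for every $\kappa<1$. Hence $\mathcal W$ is a separable metrizable space for the norms $\|\cdot\|_\kappa$, $\kappa<1$. So it is covered by countably many sets of the form
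\[
\{W:\ \|W-W_j\|_{\kappa(W_j)}<\delta(W_j)/2\},\qquad W_j\in\mathcal W .
\]
By Lemma \ref{upgrade}, every datum whose solution converges to a travelling wave belongs to $\mathcal D(W_j,T)$ for some $j$ and some integer $T$. By Lemma \ref{nowhere} and Baire's theorem, the complement of the union of these sets is a dense $G_\delta$ subset of $\mathcal D$.
\end{proof}

\section{Discussion}

\subsection{Other related epidemic models}
The model of \cite{PW} also contains recovery terms $\pm\gamma I$. If $q=1$ and $\gamma=\gamma_0\beta$ with a constant $\gamma_0\in(0,1)$, the substitution $(S,I)\mapsto(S-\gamma_0,I)/(1-\gamma_0)$ turns it into \eqref{model}, with $\beta$ replaced by $(1-\gamma_0)\beta$. Our results therefore apply to this SIS model, for solutions with $S>\gamma_0$.

For $q=1$, they also apply to the thermo-diffusive system of \cite{Gil} with linear rates, no flow, and the small Lewis number $d_I/d_S$. If $\omega$ is an interval, reflection in $y$ gives unstable minimal waves in a periodically layered plane.

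\subsection{Conclusion}
The function $K$ has a simple interpretation. Since susceptible individuals move fast, their depletion is felt far ahead of the epidemic. The infections that make up the front descend from a few cases in this region, and $\Theta(\tau)$ is the susceptible density that their ancestors met a time $\tau$ earlier. If the front runs early, it slows down the growth of these ancestors, and it is late some time afterwards. The factor $\sigma'(\Theta(\tau))$ is the weight of the delay $\tau$ in this negative feedback. The three cases of Theorem \ref{th2} can be read in this way.
\begin{itemize}
\item For mass action with a constant transmission rate, $\sigma'$ is constant. Short delays dominate, and $K$ has no zero.
\item For mass action in a heterogeneous environment, the ancestors may grow in a zone of high transmission, while the front itself lives in a zone of low transmission. Long delays then dominate. In Theorem \ref{th2}(i), a contrast larger than two suffices, although the local reproduction number $\beta/\mu$ is almost constant.
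\item A large exponent $q$ has the same effect without heterogeneity.
\end{itemize}
Thus $d_S$ has no influence on the minimal speed, but it can decide whether the epidemic front settles to a fixed shape.

Several questions remain open. We have not described the behavior that replaces the travelling wave; time-periodic fronts are natural candidates. Theorem \ref{th3} concerns generic rapidly decaying data. Its proof works with any faster growing weight in place of $e^{x^2}$, but not for data with a fixed compact support. The threshold for $d_S$ is not explicit. Finally, Theorems \ref{th1}(ii) and \ref{th2}(iii) exclude only the present mechanism, and we do not decide whether convergence holds for all $d_S/d_I$ in the mass action model with constant coefficients.

\section{Appendix}

\subsection{The linearized Blasius equation}
\begin{Proposition}\label{appblasius}
Let $F$ satisfy \eqref{blasius}. If $v''=F''m$ and $m'=-k_cv$ on $\R$, and $v$ is bounded, then $v$ is a multiple of $F'$.
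\end{Proposition}

\begin{proof}
Translation and scaling of $F$ give the two solutions
\[
(v_1,m_1)=(F',-k_cF),\qquad(v_2,m_2)=(F+\eta F',\,3-k_c\eta F).
\]
By \eqref{blasius}, $F$ tends exponentially fast to a finite negative limit as $\eta\to-\infty$. Since $m=O(1+|\eta|)$, the function $v''$ decays exponentially there, and so the bounded function $v$ also tends exponentially fast to a limit.

Subtract a multiple of $(v_2,m_2)$ to make this limit zero. Then $m$ has a finite limit at $-\infty$, which we remove by subtracting a multiple of $(v_1,m_1)$. The remainder satisfies
\[
\hat m(\eta)=-\frac{k_c}2\int_{-\infty}^\eta(\eta-\eta')^2F''(\eta')\hat m(\eta')\,d\eta' .
\]
Hence it vanishes near $-\infty$, and therefore everywhere. So $v$ is a combination of $v_1$ and $v_2$. Since $v_1$ is bounded and $v_2$ is unbounded at $+\infty$, the coefficient of $v_2$ is zero.
\end{proof}

\subsection{Density of the range}
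We use the following backward uniqueness theorem \cite{Ghi}. Let $\mathcal B\ge0$ be a self-adjoint operator on a Hilbert space $H$. Suppose that $u\in L^2(0,T;D(\mathcal B))\cap H^1(0,T;H)$ satisfies
\[
\|u'+\mathcal Bu\|\le C\big(\|u\|+\|\mathcal B^{1/2}u\|\big)\qquad\text{for a.e. }t .
\]
If $u(T)=0$, then $u\equiv0$.

\begin{Proposition}\label{appback}
Let $\mathcal H$ be the space in the proof of Lemma \ref{nowhere}. Let $Q(x,y,t)$ be a measurable matrix that acts boundedly on $\mathcal H$, uniformly for $t\in[0,T]$. Then the map $v(0)\mapsto v(T)$ defined by the Neumann problem $v_t=\operatorname{diag}(d,1)\Delta v+Qv$ in $\Omega$ has dense range in $\mathcal H$.
\end{Proposition}

\begin{proof}
Replace the weights by equivalent smooth ones that are constant near $x=0$ and exponential for large $x$. After conjugation by these weights, the equation becomes
\[
v_t+\mathcal Bv=Q_1v_x+Q_0v\qquad\text{in }L^2(\Omega)^2 .
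\]
Here $\mathcal B=-\operatorname{diag}(d,1)\Delta$ with the Neumann condition, $Q_0$ is bounded, and $Q_1(x)$ is Lipschitz, bounded and zero near $x=0$. The adjoint equation has the same form after time reversal.

A vector orthogonal to the range is the value at time $T$ of an adjoint solution that vanishes at time $0$. By backward uniqueness, this solution vanishes on $[0,T)$. By continuity, it vanishes at time $T$ as well.
\end{proof}

\end{document}
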